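\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\NTIME}{\mathrm{NTIME}}
\DeclareMathOperator{\area}{area}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\title{On the Complexity of Almost Immersed Normal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Normal coordinates that violate the quadrilateral conditions describe surfaces which may have branch points. Burton, Colin de Verdi\`ere, and de Mesmay proved that deciding whether branch points can be avoided is NP-hard. We strengthen their theorem to a tight trade-off between precision and complexity. The task is to distinguish immersible coordinates from coordinates that force at least $\varepsilon$ branch points per normal disk, counted with multiplicity. For inputs of $n$ bits, this is NP-complete when $\varepsilon$ lies between $1/\log^2n$ and a small constant. For smaller $\varepsilon$, down to inverse polynomial values, it is complete for nondeterministic time $2^{O(1/\sqrt\varepsilon)}$. The lower bounds draw probabilistically checkable proofs on a surface. The upper bounds come from a linear program, which also gives a polynomial-time approximation scheme when the coordinates may be scaled.
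\end{abstract}

\section{Introduction}

Many algorithms in 3-dimensional topology search a triangulated manifold for a surface of small genus. They depend on the fact that an exponentially large surface can be encoded in polynomial space; this is how unknot recognition was placed in NP~\cite{hlp}. However, a quantity that is easy to read off a surface may be hard to read off its code. We determine how hard this is for the Euler characteristic of surfaces that may cross themselves.

\paragraph{Normal surfaces.}
The code in question is a vector $N$ of \emph{normal coordinates}, which counts the triangles and quadrilaterals of each type in each tetrahedron. We write $|N|$ for the total number of these disks. An embedded surface satisfies linear matching equations and non-linear quadrilateral conditions. If only the former hold, the disks can still be glued into a surface, usually in many ways, but the surface may have branch points. Its Euler characteristic is a linear function of $N$ minus the number of branch points, counted with multiplicity. Let $b(N)$ be the least value of this number. The vector $N$ is \emph{immersible} if $b(N)=0$.

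An efficient way to evaluate $b(N)$ would bring linear programming to bear on the search for surfaces of small genus. With this motivation, Burton, Colin de Verdi\`ere, and de Mesmay~\cite{bcm} studied immersibility and proved it NP-hard. Their theorem does not say whether $b(N)$ can be approximated, and it has a matching upper bound only for bounded coordinates.

\paragraph{Our results.}
We call $\varepsilon$-\textsc{Immersibility} the problem of distinguishing $b(N)=0$ from $b(N)\ge\varepsilon|N|$. Any lower bound for it applies to the exact problem as well. Theorem~\ref{T:main} determines its complexity as $\varepsilon$ ranges from a small constant to an inverse polynomial in the input size $n$. Here are three cases.
\begin{center}
\begin{tabular}{l|l}
precision $\varepsilon$ & the problem is complete for\\ \hline
between $\Omega(1/\log^2 n)$ and a small constant & NP\\
$1/\log^{2a}n$, for rational $a>1$ & $\NTIME(2^{O(\log^a n)})$\\
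$1/n^{a}$, for rational $a>0$ & NEXP
\end{tabular}
\end{center}
Since $b(N)\le4|N|$, the first line gives NP-hardness with a gap of the largest possible order. The problem leaves NP at precision $1/\log^2n$, and this requires no complexity assumption. There is a second threshold in terms of the number of disks (Theorem~\ref{T:threshold}): distinguishing $b(N)=0$ from $b(N)\ge c|N|/\log^2|N|$ is NEXP-complete for small $c$, and is in EXP for large $c$.

The upper bounds rest on a linear program that estimates $b(N)$ in an arbitrary triangulation (Theorem~\ref{T:lp}). For each fixed $\varepsilon$, it approximates $\lim_j b(jN)/j$ within $\varepsilon|N|$ in polynomial time. It also shows that approximating $b(N)$ within $\varepsilon|N|$ is fixed-parameter tractable in the size of the triangulation. This answers the approximate version of the question that ends~\cite{bcm}.

Earlier algorithms treat particular triangulations: the figure-eight knot complement, in the work of Rannard~\cite{rannard} and of Matsumoto and Rannard~\cite{mr}, and tetrahedra around one edge~\cite{bcm}. Chazottes, Gambaudo, and Gautero~\cite{cgg} study a related asymptotic Euler characteristic for tilings. Our linear program uses the duality between spanning forests of a planar graph and of its dual. This idea underlies qualitative results on the treeability and soficity of planar graphs~\cite{ahnr,cgmt}; see also~\cite{ishikura}. We need a quantitative form with the optimal rate, which we obtain by a recursive separation in the style of Lipton and Tarjan~\cite{lt}.

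Our reduction does not use the gadgets of~\cite{bcm}. It starts with standard manipulations of probabilistically checkable proofs: queries along random lines~\cite{fl}, composition~\cite{bghsv06,dr}, and consistency checks along expanders~\cite{py}. The specific difficulty is that normal coordinates reveal the local statistics of a solution, so the reduction must produce these statistics without knowing a solution. We make them independent of the solution by permuting the colors of a 3-coloring, as in the zero-knowledge proofs of Goldreich, Micali, and Wigderson~\cite{gmw}.

Section~\ref{S:prelim} gives the definitions and the results that we quote. Section~\ref{S:hard} states the main theorems and proves the lower bounds, and Section~\ref{S:variants} extends these to restricted inputs. Section~\ref{S:lp} presents the linear program and proves the upper bounds.

\section{Preliminaries}\label{S:prelim}

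\subsection{Singular and immersed normal surfaces}

Our setting is that of~\cite{bcm}. A \emph{triangulation} $T$ consists of $t$ tetrahedra, with some faces identified in pairs so as to form a compact 3-manifold. A \emph{normal disk} in a tetrahedron is a triangle or quadrilateral that separates the vertices into two groups; it has one of seven types. Its sides are \emph{normal arcs}, of which each face has three types.

\emph{Normal coordinates} are a non-zero vector $N\in\Z_+^{7t}$, giving a number of disks of each type, that satisfies the \emph{matching equations}: for each arc type in an interior face, equally many disks on the two sides of the face have an arc of that type. A \emph{gluing} of $N$ matches these disks bijectively, for each such arc type. The result is a compact surface $S$ mapped to $T$.

If a vertex $v$ of $S$ lies on an interior edge of $T$, the disks around $v$ turn some number $\omega(v)\ge1$ of times around that edge. We call $v$ a \emph{branch point} if $\omega(v)\ge2$. For boundary vertices we put $\omega(v)=1$. Define
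\[
b(S)=\sum_v(\omega(v)-1),\qquad b(N)=\min\{b(S): S\text{ is a gluing of }N\}.
\]
The surface $S$ is \emph{immersed} if $b(S)=0$. The \emph{weight} $w(N)=\sum_v\omega(v)$ is a linear function of $N$ alone, and $S$ has $w(N)-b(S)$ vertices. The numbers of edges and faces of $S$ do not depend on the gluing, so minimizing $b(S)$ is the same as maximizing $\chi(S)$.

\begin{lemma}\label{L:double}
Doubling $T$ and $N$ along the boundary of $T$ multiplies $t$, $|N|$, and $b(N)$ by two.
\end{lemma}
\begin{proof}
A gluing in the double restricts to a gluing in each half, and the branch points of these restrictions keep their multiplicities. Conversely, joining a gluing to its mirror image creates no branch point on the former boundary.
\end{proof}

\subsection{The approximate immersibility problem}

Let $n$ be the bit size of $(T,N)$, with $N$ written in binary, and let $\varepsilon$ be a positive function of $n$.

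\begin{problem}[$\varepsilon$-\textsc{Immersibility}]\ \\
\textbf{Input}: A pair $(T,N)$ such that $b(N)=0$ or $b(N)\ge\varepsilon(n)|N|$.\\
\textbf{Output}: Is $b(N)=0$?
\end{problem}

\subsection{Complexity classes}

We write $\NTIME(f)$ for nondeterministic time $O(f)$, and EXP and NEXP for deterministic and nondeterministic time $2^{n^{O(1)}}$. A problem with a promise, such as the one above, belongs to a class if some language of the class contains all its yes-instances and none of its no-instances. Hardness refers to polynomial-time many-one reductions. Logarithms are in base two.

\subsection{Probabilistically checkable proofs and expanders}

We quote three forms of the PCP theorem.

\begin{theorem}\label{T:pcp}\leavevmode
\begin{enumerate}
\item[(i)] \cite{almss,py} For some constant $\gamma>0$, it is NP-hard to distinguish satisfiable 3-CNF formulas from those in which every assignment violates at least a fraction $\gamma$ of the clauses, even if each variable occurs $O(1)$ times.
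\item[(ii)] \cite{bghsv05,mie} Let $\kappa$ be a non-decreasing integer function, computable in time $n^{O(1)}$, with $\log n\le\kappa(n)\le n^{O(1)}$. Every $L\in\NTIME(2^\kappa)$ has a polynomial-time verifier that uses $O(\kappa)$ random bits and non-adaptively reads $O(1)$ bits of a proof of length $2^{O(\kappa)}$. For a word of $L$, some proof is always accepted. For any other word, every proof is accepted with probability at most $1/2$.
\item[(iii)] \cite{bghsv06,dr} Fix $\delta>0$. From a Boolean circuit $\Psi$ one can compute in polynomial time a list of tests, each reading $O(1)$ bits from an input of $\Psi$ and an auxiliary proof, with the following properties. Every accepted input has an auxiliary proof with which it passes all tests. An input that passes more than half of the tests, with some auxiliary proof, is within relative Hamming distance $\delta$ of an accepted input.
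\end{enumerate}
\end{theorem}

An \emph{expander} is a graph of bounded degree in which $\Omega(|U|)$ edges leave each set $U$ containing at most half of the vertices. Expanders of all sizes can be built in polynomial time~\cite{ab}. Applying the definition to the classes of a labeling, or to the complement of a majority class, gives the \emph{plurality rule}: if a labeling of the vertices of an expander differs across $j$ edges, it can be made constant by changing $O(j)$ labels.

For even $K$, identify $\{0,1\}^K$ with the pairs $(x,y)$ of integers modulo $2^{K/2}$. Let $g_1,\dots,g_4$ be the permutations sending $(x,y)$ to $(x,x+y)$, $(x,x+y+1)$, $(x+y,y)$, and $(x+y+1,y)$. They have circuits of size $O(K)$, and they define an expander:

\begin{theorem}[Gabber and Galil~\cite{gg}]\label{T:gg}
If $U\subseteq\{0,1\}^K$ and $|U|\le2^{K-1}$, there are $\Omega(|U|)$ pairs $(a,i)$ with $a\in U$ and $g_i(a)\notin U$.
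\end{theorem}

\section{Hardness of approximate immersibility}\label{S:hard}

Our main results are the next two theorems. This section proves the hardness statements, and Section~\ref{S:lp} proves the membership statements.

\begin{theorem}\label{T:main}
There is a constant $k_0\ge1$ with the following property. Let $k(n)\ge k_0$ be a function that can be computed within a factor two in time $n^{O(1)}$, and let $\varepsilon=1/k^2$.
\begin{enumerate}
\item[(a)] If $k(n)=O(\log n)$, then $\varepsilon$-\textsc{Immersibility} is NP-complete.
\item[(b)] If $k(n)/\log n$ is non-decreasing and $k(n)\le n^{O(1)}$, then $\varepsilon$-\textsc{Immersibility} is complete for $\bigcup_{c\ge1}\NTIME(2^{k(n^c)})$.
\end{enumerate}
\end{theorem}

If $k(n)/\log n$ tends to infinity, the class in (b) strictly contains NP by the nondeterministic time hierarchy theorem~\cite{ab}. The problem is then not in NP.

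\begin{theorem}\label{T:threshold}
There are constants $0<c_1<c_2$ such that distinguishing $b(N)=0$ from $b(N)\ge c|N|/\log^2|N|$ is NEXP-complete for $0<c\le c_1$, and is in EXP for $c\ge c_2$.
\end{theorem}

\subsection{Networks of circuits}

The reduction passes through a combinatorial problem. A \emph{network} consists of $m$ \emph{nodes} and an integer $M\ge1$, written in binary. Each node has a Boolean circuit of fan-in two, whose size counts both inputs and gates. It also has some \emph{ports}, each of which is a list of distinct inputs of the circuit. The ports of the network are grouped into pairs of equal length, called \emph{links}. Our networks have $O(1)$ ports per node. Implicit constants may depend on this bound and on the language being reduced.

An \emph{assignment} gives each node a list of $M$ input vectors, its \emph{rows}, and gives each link a bijection between the rows at its two ends. A \emph{defect} is a row rejected by its circuit, or a pair of rows matched by a link that differ on the two ports. An assignment without defects is \emph{perfect}.

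\begin{proposition}\label{P:network}
Let $L$ and $\kappa$ be as in Theorem~\ref{T:pcp}(ii). From a word one can compute in polynomial time a network with $M=2^K$, where $K=O(\kappa)$, and with circuits of size $O(K)$. If the word is in $L$, there is a perfect assignment. Otherwise every assignment has $\Omega(mM)$ defects.

If $L$ is in NP, the same holds with $M=1$ and circuits of size $O(1)$.
\end{proposition}

\begin{proof}
The last statement follows from Theorem~\ref{T:pcp}(i), with a node for each clause, a node for each variable, and a link for each occurrence. We prove the first in three steps.

\medskip\noindent\emph{Step 1: making the queries permutations.}
We construct permutations $f_1,\dots,f_q$ of a set $\{0,1\}^K$ of \emph{addresses}, with $q=O(1)$, and a condition
\begin{equation}\label{E:check}
\Phi\bigl(a,\tau(a),\tau(f_1(a)),\dots,\tau(f_q(a))\bigr)
\end{equation}
on a table $\tau$ that stores a string of polynomial length at each address. The $f_i$ and $\Phi$ will be computable in polynomial time. For a word of $L$, some table will satisfy \eqref{E:check} everywhere. For any other word, every table will violate it at a constant fraction of the addresses.

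Let the even integer $\rho=O(\kappa)$ bound the number of random bits of the verifier and the bit length of the proof positions. On the random string $r\in\{0,1\}^\rho$, the verifier reads positions $x_1(r),\dots,x_Q(r)$. Put $h=\lceil\log\rho\rceil$ and $d=\lceil\rho/h\rceil$. Let $\F$ be the field with $4^{h+2}$ elements, and choose $H\subset\F$ of size $2^h$ and $\Theta\subset\F\setminus\{0\}$ of size $4^{h+1}$. View the positions as points of $H^d$. By interpolation, each proof $\Pi$ extends to a polynomial $\widehat\Pi$ on $\F^d$ of degree at most $d2^h\le4^h$.

An address is a triple $a=(r,u,\theta)\in\{0,1\}^\rho\times\F^d\times\Theta$. This set has $2^K$ elements, with $K$ even and $K=O(\kappa)$. The entry $\tau(a)$ consists of an element $y(a)\in\F$ and univariate polynomials $P_1^a,\dots,P_Q^a$ of degree at most $4^h$. Condition \eqref{E:check} is the conjunction of the following:
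\begin{itemize}
\item $y(a)$ is unchanged when any of $g_1,\dots,g_4$ is applied to $r$;
\item $P_1^a,\dots,P_Q^a$ are unchanged when any of $g_1,\dots,g_4$ is applied to $\theta\in\Theta\cong\{0,1\}^{2h+2}$;
\item $P_i^a(\theta)=y(r,x_i(r)+\theta u,\theta)$ for each $i$;
\item $P_1^a(0),\dots,P_Q^a(0)$ are bits that the verifier accepts on the random string $r$.
\end{itemize}
This involves $q=8+Q$ maps on addresses, which are permutations since $\theta\ne0$. A proof $\Pi$ that is always accepted gives the solution $y(a)=\widehat\Pi(u)$, $P_i^a(X)=\widehat\Pi(x_i(r)+Xu)$.

Conversely, suppose that a table fails at a fraction $\eta$ of the addresses. By the plurality rule, changing a fraction $O(\eta)$ of the entries makes $y$ independent of $r$ and the $P_i$ independent of $\theta$. The failing fraction is still $O(\eta)$. Fix $u$ so that only a fraction $O(\eta)$ of the pairs $(r,\theta)$ fail. For a position $x$, at most one polynomial of degree at most $4^h$ agrees with $\theta\mapsto y(\cdot,x+\theta u,\theta)$ on at least three quarters of $\Theta$. Let $\Pi(x)$ be its value at $0$ if it exists and this value is a bit, and let $\Pi(x)=0$ otherwise. The verifier accepts $\Pi$ on each $r$ for which at most a quarter of the $\theta$ fail. This has probability $1-O(\eta)$, so $\eta=\Omega(1)$ if the word is not in $L$.

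\medskip\noindent\emph{Step 2: making the circuits small.}
We next build a network in which every circuit has $K$ distinguished inputs, its \emph{index}. In this step we only consider \emph{indexed} assignments, in which every address is the index of exactly one row of each node.

Let $E$ be the encoding map of a polynomial-time binary linear code of constant relative distance $\delta_0$. We pad all messages to a common length. Let $\Psi$ be a circuit of polynomial size that accepts exactly the strings of $q+2$ blocks
\[
E(a,f_1(a),\dots,f_q(a)),\ E(\tau_0),\ \dots,\ E(\tau_q)
\quad\text{such that }\Phi(a,\tau_0,\dots,\tau_q)\text{ holds}.
\]
Apply Theorem~\ref{T:pcp}(iii) to $\Psi$ with $\delta<\delta_0/(2q+4)$.

For each test, create a \emph{test node}. Its inputs are addresses $a_0,\dots,a_q$, with index $a_0$, and the bits read by the test. Its circuit checks that these bits pass the test, and that those read in the first block agree with $E(a_0,\dots,a_q)$. As $E$ is linear, this takes $O(1)$ parity checks, so the circuit has size $O(K)$. Link the test nodes along an expander, comparing $(a_0,\dots,a_q)$.

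For each other bit read by a test, create a \emph{copy node}. Its inputs are an index and one bit, and it accepts everything. If the bit is read in the block $E(\tau_i)$, link $(a_i,\text{bit})$ at the test node to $(\text{index},\text{bit})$ at the copy node. If it is read in the auxiliary proof, do the same with $i=0$. Group the copy nodes by the position read, either within a codeword (regardless of $i$) or within the auxiliary proof. Link each group along an expander, comparing $(\text{index},\text{bit})$. A constant fraction of all nodes are test nodes.

A table satisfying \eqref{E:check} everywhere gives a perfect indexed assignment. At index $a$, use $a_i=f_i(a)$, the codewords $E(\tau(a_i))$, and a correct auxiliary proof. A link from a test node to a copy node uses the relevant permutation $f_i$, with $f_0$ the identity. All other links use the identity.

Conversely, consider an indexed assignment with $\eta mM$ defects. The expander links compare indices, so along these links the rows of equal index agree except at defects. Apply the plurality rule at each index and on each expander. After changing $O(\eta mM)$ rows, all test nodes have the same tuple $(a_0,\dots,a_q)$ at index $a=a_0$, and the copy nodes at index $a$ are consistent with one word $W(a)$ and one auxiliary proof $Y(a)$. There are still $O(\eta mM)$ defects.

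If the row of index $a$ of a test node belongs to no defect, its test is passed by the input $E(a_0,\dots,a_q),W(a_0),\dots,W(a_q)$ with the proof $Y(a)$. So for all but a fraction $O(\eta)$ of the $a$, more than half of the tests are passed. Each block of this input is then at relative distance less than $\delta_0/2$ from the corresponding block of one input accepted by $\Psi$. Therefore $a_i=f_i(a)$, and \eqref{E:check} holds at $a$ for the table that decodes each word $W(\cdot)$ to a nearest codeword. By Step~1, $\eta=\Omega(1)$ if the word is not in $L$.

\medskip\noindent\emph{Step 3: forcing the indices.}
Give each circuit four more addresses as inputs, and let it check that they are $g_1(a),\dots,g_4(a)$, where $a$ is the index. Link each of them to the index of the same node. A perfect indexed assignment extends to this network.

Consider any assignment, and a node with $j$ defects among its rows and its four new links. Let $\mu(a)$ be the number of its rows of index $a$, and let $U_l=\{a:\mu(a)\ge l\}$. With at most $j$ exceptions, the $i$th new link sends each row, of index $a$ say, to a row of index $g_i(a)$. Thus
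\[
\sum_{l\ge1}|\{a\in U_l:g_i(a)\notin U_l\}|=\sum_a\max\{0,\mu(a)-\mu(g_i(a))\}\le j.
\]
For $l\ge2$ we have $|U_l|\le M/2$, so Theorem~\ref{T:gg} gives $M-|U_1|=\sum_{l\ge2}|U_l|=O(j)$. Overwriting $O(j)$ rows therefore makes each index appear once. Doing so at every node gives an indexed assignment of the network of Step~2, with at most a constant times as many defects.
\end{proof}

\subsection{Gadgets}

Fix a network with circuits of size at most $s$. If a link joins a node to itself, we split it by a new node that accepts everything and has two ports listing all its inputs. This preserves the existence of a perfect assignment, does not decrease the least number of defects, and multiplies $m$ by $O(1)$. So we assume that there is no such link.

We will draw each node on a disk and glue these disks into a surface $\Sigma$. The triangulation will be $\Sigma\times[-1,1]$, and the rows will appear as sheets of a covering of $\Sigma$.

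\paragraph{The colorings.}
For each node $\nu$, the usual reduction to 3-colorability~\cite{gjs} gives a graph $H_\nu$ of size $O(s)$. It has a triangle $p_0p_1p_2$ and, for each input, a vertex adjacent to $p_2$. An input vector is accepted if and only if it extends to a proper coloring by $\Z_3$ in which $p_i$ has color $i$. Add an isolated vertex $z$ to $H_\nu$.

The \emph{key} of a proper coloring is the triple of colors of $p_0,p_1,z$. It has $18$ possible values, and we call the coloring \emph{standard} if its key is $(0,1,0)$. A standard coloring has $18$ \emph{variants}, one for each key: permute the three colors, and then recolor $z$ arbitrarily.

\paragraph{The boxes.}
We represent $H_\nu$ by \emph{wires}, each carrying an element of $\Z_3$, and \emph{boxes}, each constraining at most four wires. A vertex becomes a tree of equality boxes, and an edge becomes an inequality box. One \emph{key box} receives wires from $p_0,p_1,z$. Draw this diagram in a disk $D_\nu$, and reserve pairwise disjoint arcs of $\partial D_\nu$ for the ports. Into the interior of each arc, run wires from $p_0,p_1,z$ and from the inputs of the port. Order them clockwise for one port of each link and counterclockwise for the other.

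There are $O(s)$ wires, so we can make the drawing with $O(s^2)$ crossings. We treat each crossing as follows. A \emph{sum box} splits one of the wires, of value $x$, into two wires subject to $x'+x''=x$. Each of these passes the other wire in a \emph{crossing box}, which transmits both values. A second sum box recombines $x'$ and $x''$.

Wire values that satisfy all the boxes give a proper coloring of $H_\nu$. Conversely, a proper coloring gives such wire values if we always let $x'$ be the color of $z$.

\begin{lemma}\label{L:stats}
For each box, the $18$ variants of a standard coloring give a multiset of $18$ tuples of wire values that does not depend on the coloring.
\end{lemma}
\begin{proof}
Choose a variant uniformly at random, and denote the color of a vertex by the name of the vertex. Each color is uniform, the colors of an edge are a uniform pair of distinct elements, and the key is uniform. Also, $z$ is independent of all the other colors together. A sum box sees $(x,z,x-z)$, and a crossing box sees $(z,y)$ or $(x-z,y)$, for vertices $x$ and $y$. The pair $(z,y)$ is uniform on $\Z_3^2$ unless $y$ is the vertex $z$, when it is uniform on the diagonal; the same applies to $(x,z)$. The pair $(x-z,y)$ is uniform on $\Z_3^2$ unless $x$ is the vertex $z$, when it is uniform on $\{0\}\times\Z_3$.
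\end{proof}

We call the multisets listed in this proof the \emph{statistics} of the boxes. They are defined even if $H_\nu$ has no proper coloring. Two boxes induce the same statistics on a common wire, and the wires ending at ports are uniform.

\paragraph{The surface.}
Glue the disks $D_\nu$ along the arcs of linked ports, matching the wires. The result is an orientable surface $\Sigma$ with boundary. Replace each wire by two Boolean wires. Replace each box by a fixed planar circuit of AND and NOT gates that evaluates its constraint, and require the output to be $1$. Such circuits exist because these gates can simulate crossings~\cite{mccoll}. In the key box, also compute a \emph{flag}, equal to $1$ exactly when the key is standard.

We view the result as a simplicial complex $\mathcal C\subset\Sigma$ whose vertices are Boolean variables. A wire is a path of edges requiring equality, a NOT gate is an edge requiring inequality, and an AND gate is a triangle allowing the patterns $000,010,100,111$. Triangulate $\Sigma$ with $O(ms^2)$ triangles so that $\mathcal C$ and the $D_\nu$ are subcomplexes. After a subdivision away from $\mathcal C$, every simplex with all its vertices in $\mathcal C$ belongs to $\mathcal C$. Give the constant value $0$ to the vertices outside $\mathcal C$.

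The variables of a triangle $\Delta$ of $\Sigma$ now belong to a single box or wire. Its statistics determine a multiset of $18$ patterns in $\{0,1\}^3$ on the vertices of $\Delta$. Let $n_\Delta(\sigma)$ be $M$ times the multiplicity of the pattern $\sigma$. Three properties follow.
\begin{enumerate}
\item[(S1)] Patterns with $n_\Delta(\sigma)>0$ satisfy all the constraints contained in $\Delta$.
\item[(S2)] Two triangles induce the same multiset of patterns on a common edge.
\item[(S3)] If $\sigma$ is non-constant, then $\sigma$ and its complement do not both occur on $\Delta$.
\end{enumerate}
For (S3), note that $\Delta$ is an AND gate or has a vertex of constant value $0$.

\paragraph{The plates.}
Order the vertices of $\Sigma$, and write $v^-,v,v^+$ for the copies of $v$ at heights $-1,0,1$. Over a triangle $\Delta=abc$ with $a<b<c$, cut the prism $\Delta\times[-1,1]$ into the stack of tetrahedra
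\[
a^+b^+c^+a,\quad b^+c^+ab,\quad c^+abc,\quad c^-abc,\quad b^-c^-ab,\quad a^-b^-c^-a.
\]
This defines a triangulation $T$ of $\Sigma\times[-1,1]$. The \emph{wall} over an edge $ab$ of $\Sigma$, with $a<b$, consists of four triangles separated by the three \emph{inner edges} $ab^+$, $ab$, and $ab^-$.

Give the value $1$ to each $v^+$ and the value $0$ to each $v^-$. A pattern $\sigma$ on $\Delta$ then gives a value to every vertex of the prism. Take one normal disk separating the two values in each tetrahedron where both occur. These disks form a strip, the \emph{plate} of $\sigma$, which meets each edge at most once. By inspection of the four cases, a plate meets the wall over $ab$ in a single path, which depends only on $\sigma(a)$ and $\sigma(b)$. The path ends on $aa^+$ if $\sigma(a)=0$ and on $aa^-$ if $\sigma(a)=1$, and likewise for $b$.

Let $N$ count the disks in $n_\Delta(\sigma)$ copies of the plate of $\sigma$, for all $\Delta$ and $\sigma$. By (S2), $N$ satisfies the matching equations. The construction takes polynomial time, and
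\begin{equation}\label{E:size}
M\le|N|=O(ms^2M).
\end{equation}

\subsection{Proof of the reduction}

Fix a gluing $S$ of $N$. We show that it behaves like a covering of $\Sigma$, except on a number of sheets proportional to $b(S)$.

\begin{lemma}\label{L:plates}
The restriction of $S$ to the prism over $\Delta$ consists of $n_\Delta(\sigma)$ plates of each pattern $\sigma$.
\end{lemma}
\begin{proof}
The three upper tetrahedra and the two faces between them contain $c^+$. So a disk of $S$ in one of them determines the values of its vertices, and disks glued across these faces give consistent values. In each of the top two tetrahedra, the values are determined by those on the face shared with the next tetrahedron, and are non-constant exactly when the latter are. Hence every component of $S$ in the upper half of the prism is the upper half of a plate, whose pattern is given by its disk in $c^+abc$. The same holds in the lower half. Two halves glued across $\Delta$ have equal or complementary non-constant patterns, and (S3) excludes the second case.
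\end{proof}

Let $D$ be a disk $D_\nu$, or two such disks glued along the arcs of one link. The interior of $D$ embeds in $\Sigma$. Let $b_D$ be the sum of $\omega(v)-1$ over the vertices of $S$ lying over this interior. A \emph{lift} of $D$ is a choice of one plate over each triangle of $D$, such that plates over triangles adjacent in $D$ are glued along their whole path in the common wall. A lift is determined by any one of its plates. It gives a value to each vertex of $D$, and by (S1) these values satisfy all constraints.

\begin{lemma}\label{L:lift}
All but at most $2b_D$ of the plates over a given triangle of $D$ extend to lifts of $D$.
\end{lemma}
\begin{proof}
Suppose that a plate $F$ has no branch point on the inner edges of a wall, and that one of its arcs in that wall is glued to a plate $F'$. Then $F$ and $F'$ are glued along their whole path. Indeed, at an endpoint of the arc on an inner edge, the disks of $F$ and $F'$ together make one full turn around the edge. As the point is not a branch point, the next arcs of $F$ and $F'$ are glued as well, and we continue along the path.

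Choose a spanning tree of the dual graph of $D$. The interior edges of $D$ not crossed by this tree form a forest, in which each interior vertex has a unique path to $\partial D$. Starting from each plate over the given triangle, we try to build a lift, treating one interior edge of $D$ at a time.

First we extend across the edges crossed by the dual tree. By the first paragraph, an attempt can fail only at a branch point on an inner edge of the current wall. Then we treat the forest, from the leaves towards $\partial D$. When we reach the edge $vv'$ leading from $v$ towards $\partial D$, the chosen plates around $v$ are glued across all the other walls at $v$. They make one full turn around $vv^+$ or $vv^-$. Unless they meet this vertical edge at a branch point, the first and last plates are glued along an arc. Unless there is a branch point on an inner edge of the wall over $vv'$, they are then glued along their whole path.

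Each edge of $T$ is examined at most once in this process, and different attempts use different plates. A branch point $v$ lies in at most $\omega(v)$ plates of a given prism. So it stops at most $\omega(v)\le2(\omega(v)-1)$ attempts.
\end{proof}

\begin{proposition}\label{P:reduction}
If the network has a perfect assignment, then $b(N)=0$. In all cases, it has an assignment with $O(b(N))$ defects.
\end{proposition}
\begin{proof}
Given a perfect assignment, extend each row of each node $\nu$ to a standard coloring. For each of its $18$ variants, take a copy of $D_\nu$ with the resulting Boolean values. Along each link, glue the copies that have the same key and come from matched rows. Their values agree on the port, so we obtain an $18M$-sheeted covering of $\Sigma$ with Boolean values on its vertices. Replace each triangle of the covering by the plate of its pattern. By Lemma~\ref{L:stats}, this is a gluing of $N$. Over the open star of a vertex of $\Sigma$, each sheet has at most one disk in each tetrahedron. So there is no branch point.

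Now let $S$ be a gluing with $b(S)=b(N)$. In each $D_\nu$, fix a triangle containing the flag. By Lemma~\ref{L:plates}, exactly $M$ plates over it have flag $1$, and we create one row for each. If the plate extends to a lift of $D_\nu$, that lift gives a standard coloring of $H_\nu$, and the row is the accepted input vector that it encodes. Otherwise the row is arbitrary.

Consider a link between $\nu$ and $\nu'$, and the corresponding disk $D$. If the plate of a row of $\nu$ extends to a lift of $D$, the two halves of this lift agree on the key and on the port. The lift therefore contains the plate of a row of $\nu'$, and we match these two rows. This matching is injective, since a lift is determined by any of its plates. Extend it arbitrarily to a bijection.

By Lemma~\ref{L:lift}, each node or link has at most $2b_D$ defects, for its disk $D$. Each point of $\Sigma$ is interior to $O(1)$ of these disks, so there are $O(b(S))$ defects in total.
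\end{proof}

\begin{proof}[Proof of hardness in Theorems~\ref{T:main} and~\ref{T:threshold}]
By Propositions~\ref{P:network} and~\ref{P:reduction} and by \eqref{E:size}, words of $L$ give $b(N)=0$, and other words give
\[
b(N)=\Omega(mM)=\Omega(|N|/s^2).
\]
For a fixed NP-complete language, $s=O(1)$. This gives $b(N)\ge|N|/k_0^2$ for a constant $k_0$, which proves hardness in Theorem~\ref{T:main}(a).

For a fixed NEXP-complete language, $s=O(K)$, and $K\le\log|N|$ by \eqref{E:size}. This proves hardness in Theorem~\ref{T:threshold}.

Finally, let $k$ be as in Theorem~\ref{T:main}(b), and let $L\in\NTIME(2^{k(n^c)})$. We can take $\kappa=O(k(n^c))$. For some integer constant $C$, words of length $n$ outside $L$ then give $b(N)\ge|N|/(Ck(n^c))^2$. Stack empty tetrahedra on $\Sigma\times\{1\}$ until the instance has size $n'\ge n^{cC}$. Since $k(n)/\log n$ is non-decreasing, $k(n')\ge Ck(n^c)$, and so $b(N)\ge\varepsilon(n')|N|$.
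\end{proof}

\section{Variants}\label{S:variants}

The triangulation $T$ is a simplicial complex, and it is homeomorphic to a submanifold of $\R^3$ because $\Sigma$ is orientable. When $M=1$ there are $18$ plates over each triangle, so Theorem~\ref{T:main}(a) holds with all coordinates at most $18$. We can also prescribe the manifold.

\begin{corollary}
Theorems~\ref{T:main} and~\ref{T:threshold} remain true for triangulations of any fixed compact connected 3-manifold.
\end{corollary}
\begin{proof}
Attach $O(m)$ bands to $\partial\Sigma$, with all vertices of value $0$, to make $\Sigma$ connected and orientable with one boundary component. The covering in Proposition~\ref{P:reduction} extends over the bands, and the rest of that proof is unaffected.

In polynomial time we can find simple closed curves $\alpha_i,\beta_i$ in a subdivision of $\Sigma$, one pair for each handle, such that $\alpha_i$ crosses $\beta_i$ once and all other pairs are disjoint~\cite{vy}. Add collars on $\Sigma\times\{\pm1\}$ that end in a subdivision containing annular neighborhoods of these curves. Attach triangulated 2-handles along the $\alpha_i$ on the top and along the $\beta_i$ on the bottom. They cancel the 1-handles of the handlebody $\Sigma\times[-1,1]$, so the result is a ball. No normal disk meets $\Sigma\times\{\pm1\}$, so extending $N$ by zero changes neither $|N|$ nor $b(N)$.

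Doubling gives the 3-sphere, and preserves the ratio $b(N)/|N|$ by Lemma~\ref{L:double}. We then take a connected sum with the prescribed manifold inside an empty tetrahedron. Padding is done by subdividing empty tetrahedra.
\end{proof}

\section{Testing approximate immersibility}\label{S:lp}

The upper bounds follow from one estimate.

\begin{theorem}\label{T:lp}
For each integer $R\ge1$ and each $(T,N)$, there is a number $\beta_R(N)$ such that $\beta_R(jN)=j\beta_R(N)$ for all $j\ge1$ and
\[
\beta_R(N)-\frac{48|N|}{R^2}\ \le\ b(N)\ \le\ \beta_R(N)+2^{43R}\,t.
\]
It can be computed in time $2^{O(R^3)}n^{O(1)}$. An upper bound on it can be verified in nondeterministic time $2^{O(R)}n^{O(1)}$.
\end{theorem}

By Lemma~\ref{L:double}, we may assume that $T$ has no boundary. Recall that we want a gluing with many vertices. We will give up on a few vertices, the \emph{roots}, and label the vertices near them by a short path to a root. Any gluing that respects the labels can be closed up along these paths. The remaining vertices will be enclosed in small pieces that are glued in advance.

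\subsection{The linear program}

Cut each quadrilateral type along a fixed diagonal. The normal triangles and half-quadrilaterals are the \emph{tiles}. There are $10t$ types of tiles, and $N$ prescribes at most $2|N|$ tiles in total. Each arc type and each diagonal has two \emph{banks}, namely the two sides of the face or the two halves of the quadrilateral. A gluing of $N$ amounts to matching the sides of tiles on opposite banks.

Orienting a tile directs its sides. The \emph{type} of a directed side records its arc type or diagonal, its bank, and its direction. The \emph{opposite} type reverses both the bank and the direction. There are $36t$ types, and each has its tail and its head on edges of $T$. If an edge $e$ of $T$ arises from $d(e)$ edges of tetrahedra, at most $8d(e)$ types have their tail on $e$.

A \emph{label} at $e$ is a possibly empty sequence of types that starts at $e$, in which each type starts where the previous one ends, and whose cost is at most $5R$. Here a type with its tail on $e'$ costs $\lceil\sqrt{d(e')}\rceil$. Since $8d\le8^{\lceil\sqrt d\rceil}$, induction on $j$ shows that fewer than $2\cdot8^j$ sequences from $e$ have cost at most $j$. So there are at most $2^{15R+1}$ labels at $e$.

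A \emph{patch} is a connected assembly of at most $R^2$ oriented tiles, with some pairs of sides of opposite types glued. Each corner carries either a label at its edge of $T$ or the symbol $*$, and some sides are marked \emph{up} or \emph{down}. We require the following.
\begin{itemize}
\item A side is glued if and only if one of its ends carries $*$. Identified corners carry the same label or symbol, and glued sides are unmarked.
\item On an up side, the tail label is the type of the side followed by the head label.
\item On a down side, the head label is the opposite type of the side followed by the tail label.
\end{itemize}
The corners carrying $*$ close up into interior vertices of the patch. The \emph{gain} of the patch is the number of these vertices plus the number of up sides. A side that is neither glued nor marked is \emph{free}. Its \emph{profile} consists of its type, its tail label, and its head label. The opposite profile has the opposite type and the two labels exchanged.

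The linear program has a variable $y_p\ge0$ for each patch $p$, thought of as a number of copies. It maximizes the total gain subject to two sets of equations: the number of tiles of each type is the one prescribed by $N$, and free sides of opposite profiles are equally numerous. We define $\beta_R(N)$ as $w(N)$ minus the optimum. Clearly $\beta_R(jN)=j\beta_R(N)$.

The number of equations is at most
\[
10t+36t\cdot2^{30R+2}\le\Lambda:=154\cdot2^{30R}\,t.
\]
Once a first tile is chosen, there are $2^{O(R^3)}$ ways to complete and label a patch. So the program has $2^{O(R^3)}t$ variables and can be solved in time $2^{O(R^3)}n^{O(1)}$. It is bounded, and feasible by Lemma~\ref{L:complete} below, so it has an optimal solution with at most $\Lambda$ non-zero variables. Guessing the corresponding patches and solving the restricted program verifies an upper bound on $\beta_R(N)$ in time $2^{O(R)}n^{O(1)}$. It remains to prove the two inequalities of Theorem~\ref{T:lp}.

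\subsection{From surfaces to solutions}

Let $S$ be a closed surface glued from $F$ triangles, and let $G$ be its graph. For a vertex $v$ with $\deg v$ corners, put $\ell(v)=\lceil\sqrt{\deg v}\rceil$. For a set $U$ of vertices, put $\ell(U)=\sum_{v\in U}\ell(v)$ and $\area(U)=\sum_{v\in U}\ell(v)^2$. As $\ell(v)^2\le2\deg v$, the total area $A$ is at most $6F$.

A walk $v_0\dots v_j$ in $G$ costs $\ell(v_0)+\dots+\ell(v_{j-1})$. Let $\delta(u,v)$ be the least cost of a walk from $u$ to $v$. This satisfies the triangle inequality, and $\delta(u,v)\le\delta(v,u)+\ell(u)$.

\begin{lemma}\label{L:roots}
Suppose that $S$ is connected and that every closed walk with at most $4R+1$ edges is contractible. Then there is a set $P$ of at most $24F/R^2$ vertices such that each component of the subgraph induced by $\{v:\delta(v,P)>5R\}$ has area at most $R^2$.
\end{lemma}
\begin{proof}
The ball $B(x,r)=\{v:\delta(x,v)\le r\}$ induces a connected subgraph. Call $x$ \emph{fat} if $\area(B(x,2R))\ge R^2$, and \emph{thin} otherwise. Put into $P$ all vertices with $\ell(v)\ge R$, and the centers of a maximal family of disjoint balls $B(y,2R)$ with $y$ fat. These are at most $2A/R^2$ vertices. Every fat $x$ now has $\delta(x,P)\le5R$. Indeed, $B(x,2R)$ meets a ball $B(y,2R)$ of the family at some $u$, and either $u\in P$ or $\delta(u,y)\le3R$.

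Let $x$ be thin. The \emph{rim} of $B(x,r)$ is the set of its vertices that have a neighbor outside it. A vertex $u$ of the rim satisfies $\delta(x,u)\le r<\delta(x,u)+\ell(u)$, so it is in the rim for at most $\ell(u)$ integers $r$. Summed over $r=R+1,\dots,2R$, the values of $\ell$ on the rims thus add up to less than $R^2$. Let $B_x$ be one of these balls whose rim has $\ell<R$. Every $u\in B_x$ has $\ell(u)<R$, and so $\delta(u,x)\le3R$.

\medskip\noindent\emph{Claim 1. For each component $Y$ of $G-B_x$, the set $\partial Y$ of its neighbors in $B_x$ is connected.}

Each triangle with vertices in both $Y$ and $B_x$ has exactly two sides joining these sets. Connecting their midpoints gives disjoint simple closed curves, each homotopic to a closed walk through the vertices of $\partial Y$ alongside it. Every closed walk in $B_x$ is contractible, because each vertex of $B_x$ is joined to $x$ by at most $2R$ edges. So each curve separates $S$. It avoids the connected subgraphs $Y$ and $B_x$ and crosses an edge between them once, so it separates them and crosses every such edge. Hence there is only one curve, and its closed walk visits all of $\partial Y$.

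\medskip\noindent\emph{Claim 2. Every connected set $Z$ of thin vertices contains a vertex $x$ such that each component of $Z-B_x$ has area at most $\area(Z)/2$.}

Otherwise, for each $x\in Z$, some component $Y_x$ of $G-B_x$ contains more than half of the area of $Z$. Choose $x$ with $|Y_x|$ smallest. Since $Z$ is connected, contains $x$, and meets $Y_x$, it contains a vertex $x'\in\partial Y_x$. The set $\partial Y_x$ is connected and $\ell(\partial Y_x)<R$. So $B_{x'}$ contains $\partial Y_x$, as well as a neighbor of $x'$ in $Y_x$. The connected set $Y_{x'}$ meets $Y_x$ and avoids $B_{x'}$, so it is a proper subset of $Y_x$. This is a contradiction.

\medskip
The components of $\{v:\delta(v,P)>5R\}$ consist of thin vertices. While one of these sets $Z$ has area greater than $R^2$, add to $P$ the vertex $x$ of Claim~2, and replace $Z$ by the components of $Z-B_x$. The removed vertices $u$ have $\delta(u,P)\le3R$, so the final $P$ has the required property.

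A set of area $a>R^2$ gives rise to at most $2a/R^2-1$ additions. This follows by induction, according to whether none, one, or at least two of its parts have area greater than $R^2$; in the second case that part has area at most $a/2$. In total, $|P|\le4A/R^2\le24F/R^2$.
\end{proof}

\begin{lemma}\label{L:complete}
The linear program is feasible, and $\beta_R(N)\le b(N)+48|N|/R^2$.
\end{lemma}
\begin{proof}
Take a gluing with $w(N)-b(N)$ vertices, cut into tiles. Surface groups are residually finite~\cite{hempel}. So each component has a finite, connected, oriented cover $S$ to which Lemma~\ref{L:roots} applies: choose a normal subgroup of finite index that preserves orientation and avoids the finitely many non-trivial conjugacy classes of short closed walks. The surface $S$ is again glued from tiles. Let $P$ be the set given by the lemma.

Give the symbol $*$ to the vertices with $\delta(v,P)>5R$. For every other vertex $v\notin P$, choose the first edge of a cheapest walk to $P$. These edges form a forest rooted at $P$. Of the two sides along each forest edge, mark up the one directed towards the root, and mark down the other. Label each vertex of the forest by the types of the up sides on its path to the root. This sequence costs at most $5R$, since a vertex on an edge $e$ of $T$ has at least $d(e)$ corners.

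Cut $S$ along all edges with no end carrying $*$. A resulting piece is either a single tile, or consists of the tiles incident to one component $Z$ of the vertices carrying $*$. In the second case it has at most $\sum_{v\in Z}\deg v\le\area(Z)\le R^2$ tiles. So the pieces are patches, and their free sides come in pairs of opposite profiles. Their total gain is the number of vertices of $S$ outside $P$.

Divide the numbers of these patches by the degree of the cover, and sum over the components. As $N$ has at most $2|N|$ tiles, we get a feasible solution of gain at least $w(N)-b(N)-48|N|/R^2$.
\end{proof}

\subsection{From solutions to surfaces}

\begin{lemma}\label{L:round}
We have $b(N)\le\beta_R(N)+2^{43R}t$.
\end{lemma}
\begin{proof}
Take an optimal solution with at most $\Lambda$ non-zero variables, and take $\lfloor y_p\rfloor$ copies of each patch $p$. A patch has at most $3R^2$ sides and gain at most $3R^2$. So the rounding loses at most $3R^2\Lambda$ of the gain, and we can glue free sides of opposite profiles until at most $3R^2\Lambda$ are left over.

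The \emph{level} of a marked side is the length of the longer of its two labels. We treat the levels $j=5R,\dots,1$ in turn, always identifying only corners with equal labels. At level $j$, consider the corners with a given label $\lambda$ of length $j$. The gluings made so far arrange them into cycles and chains. A chain begins with an unglued incoming side and ends with an unglued outgoing side. Each of these is a leftover free side, a leftover side of level $j+1$, or a side of level $j$.

If both have level $j$, the outgoing side is up and the incoming side is down. Their types are the first term of $\lambda$ and its opposite, and their other ends are both labeled by the rest of $\lambda$. We glue them to each other, which closes the chain into a vertex. In this way each glued up side accounts for a different vertex.

A side of level $j$ that is left over shares its chain with a leftover side of level $j+1$, or with an end of a leftover free side whose label has length $j$. By induction, the number of leftover sides of level $j$ is at most the number of ends of leftover free sides with labels of length at least $j$. This is at most $6R^2\Lambda$. So at most $30R^3\Lambda$ marked sides are left over in all.

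Add the unused tiles of $N$. Every gluing so far used one side from each of two opposite banks, so the remaining sides can be matched. The result is a gluing of $N$ with at least $w(N)-\beta_R(N)-33R^3\Lambda$ vertices. Finally, $33\cdot154R^3\le2^{13R}$.
\end{proof}

This proves Theorem~\ref{T:lp}.

\subsection{The upper bounds}

\begin{proof}[Proof of membership in Theorems~\ref{T:main} and~\ref{T:threshold}]
An immersed gluing can be guessed and checked in time polynomial in $n+|N|$. In particular, all our problems are in NEXP.

For Theorem~\ref{T:main}, compute an integer $k'$ with $k(n)\le k'=O(k(n))$, and put $R=10k'$. If $2^{43R}t>|N|/(2k'^2)$, then $|N|\le2^{O(k)}t$, and we guess the gluing. Otherwise we accept upon verifying that $\beta_R(N)\le48|N|/R^2$. By Theorem~\ref{T:lp}, this inequality holds when $b(N)=0$, and it implies $b(N)\le0.98|N|/k'^2<\varepsilon|N|$. The running time is $2^{O(k(n))}n^{O(1)}$. In case (a) this is polynomial. In case (b) it is $O(2^{k(n^c)})$ for a large constant $c$, because $k(n)=\Omega(\log n)$ and $k(n^c)\ge c\,k(n)$.

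For Theorem~\ref{T:threshold}, try all gluings if $|N|\le\max\{t^4,2^{172}\}$. Otherwise put $R=\lfloor\log|N|/172\rfloor$, so that $2^{43R}t\le\sqrt{|N|}$. The value $\beta_R(N)$ then places $b(N)$ in an interval of length $48|N|/R^2+\sqrt{|N|}$, which is less than $c_2|N|/\log^2|N|$ for a constant $c_2$. As $R=O(n)$, both cases take deterministic time $2^{n^{O(1)}}$.
\end{proof}

Taking disjoint unions shows that $b$ is subadditive, so $b_\infty(N)=\lim_j b(jN)/j$ exists. Up to a linear function of $N$ and a sign, it is the best Euler characteristic per copy of $N$ among gluings of large multiples.

\begin{corollary}
Given $0<\varepsilon\le1$, one can approximate $b_\infty(N)$ within $\varepsilon|N|$ in time $2^{O(\varepsilon^{-3/2})}n^{O(1)}$. One can approximate $b(N)$ within $\varepsilon|N|$ in time $f(t,\varepsilon)\,n^{O(1)}$, for a computable function $f$.
\end{corollary}
\begin{proof}
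Let $R=\lceil10/\sqrt\varepsilon\rceil$. Applying Theorem~\ref{T:lp} to $jN$ and letting $j$ grow gives
\[
\beta_R(N)-\varepsilon|N|/2\le b_\infty(N)\le\beta_R(N).
\]
If $2^{43R}t\le\varepsilon|N|$, then $\beta_R(N)$ also approximates $b(N)$. Otherwise $|N|$ is bounded in terms of $t$ and $\varepsilon$, and we try all gluings.
\end{proof}

Thus, at a fixed small precision, estimating $b(N)$ is NP-hard, while estimating $b_\infty(N)$ takes polynomial time. We have not determined the largest constant $\varepsilon$ for which $\varepsilon$-\textsc{Immersibility} is NP-hard. We also leave open whether the deterministic running time in Theorem~\ref{T:lp} can be lowered to $2^{O(R)}n^{O(1)}$, to match the nondeterministic one.

\end{document}
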